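\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\DD{{\cal D}}
\newcommand\FF{{\cal F}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\dd{\,{\rm d}}

\begin{document}
\title{Codegree Tur\'an densities of stars and daisies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The daisy $\DD_{r,t+1}$ is the $r$-uniform hypergraph obtained by adding the same $r-2$ vertices to all edges of $K_{t+1}$;
the $3$-uniform daisies are called stars.
Ellis, Ivan and Leader [Bull. Lond. Math. Soc. 56 (2024), 3838--3853] showed that
the Tur\'an density of $\DD_{r,t+1}$ is $1-(1+o(1))/t$ regardless of $r$.
The codegree Tur\'an density was determined for the broken tetrahedron $\DD_{3,3}$
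by Falgas-Ravry, Pikhurko, Vaughan and Volec [J. Lond. Math. Soc. 107 (2023), 1660--1691],
but for large stars, the bounds on its distance from one differed by a factor of three.
We solve the problem asymptotically for stars and for $4$-uniform daisies:
their codegree Tur\'an density is $1-3/t+\Theta(t^{-2})$.
For every $r$, we determine the distance from one within a factor of two when $t$ is large;
it is of order $r/t$.
We also show that the palette construction that is optimal for the uniform Tur\'an density of large stars
is not optimal in the codegree setting.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Problems of Tur\'an type ask how dense a hypergraph can be if it avoids a fixed subhypergraph.
For graphs, the Erd\H os--Stone Theorem gives the answer.
For hypergraphs, few answers are known, and they depend on how the density is measured.
The classical \emph{Tur\'an density} $\pi(F)$ measures the number of edges.
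The \emph{uniform Tur\'an density} of Erd\H os and S\'os measures the density of every linear size vertex set;
see the survey~\cite{Rei20}.
This paper concerns the third standard notion, which was systematically studied by Mubayi and Zhao~\cite{MubZ07}.
The \emph{codegree} of a set of $r-1$ vertices in an $r$-uniform hypergraph ($r$-graph for short)
is the number of edges containing the set.
The \emph{codegree Tur\'an density} $\gamma(F)$ of an $r$-graph $F$ is the limit of $\delta_n/n$,
where $\delta_n$ is the largest minimum codegree of an $F$-free $r$-graph with $n$ vertices.

Bollob\'as, Leader and Malvenuto~\cite{BolLM11} drew attention to a family that is among the simplest to describe.
The \emph{daisy} $\DD_{r,t+1}$ consists of a \emph{stem} of $r-2$ vertices and $t+1$ \emph{leaves},
and its edges are the unions of the stem with two leaves.
So, an $r$-graph is $\DD_{r,t+1}$-free if and only if the link graph of every set of $r-2$ vertices is $K_{t+1}$-free,
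and Tur\'an's Theorem yields $\gamma(\DD_{r,t+1})\le\pi(\DD_{r,t+1})\le 1-1/t$.
It was conjectured in~\cite{BolLM11}, and independently by Bukh, that
$\pi(\DD_{r,t+1})$ tends to zero when $r$ grows.
Ellis, Ivan and Leader~\cite{EllIL24} disproved this and showed that
$\pi(\DD_{r,t+1})=1-(1+o(1))/t$ for large $t$, uniformly in $r$.
The upper bound was recently lowered by a term of order $t^{-2}$ by Hou, Hou, Liu, Zeng and Zhang~\cite{HouHLZZ26};
their paper and that of Luo~\cite{Luo26} also study the variant where only nonzero codegrees are required to be large.

The construction from~\cite{EllIL24} is a blow-up of the hypergraph of bases of a vector space.
It has sets of codegree zero, and so it gives no information on $\gamma$.
In the codegree setting, the smallest star $\DD_{3,3}=K_4^{(3)-}$ was the subject of a conjecture of Nagle, which
Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FalPVV23} confirmed using flag algebras: $\gamma(K_4^{(3)-})=1/4$.
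For larger stars, the best bounds that we are aware of are
\begin{equation}
1-\frac{3}{t}+\frac{3}{t^2}\;\le\;\gamma(\DD_{3,t+1})\;\le\;1-\frac{1}{t}-\Omega(t^{-2}).
\label{eq:known}
\end{equation}
The upper bound is that on the Tur\'an density.
The lower bound comes from a palette construction of Reiher, R\"odl and Schacht~\cite{ReiRS18} (see also~\cite[Section 2]{Rei20}).
Lamaison and Wu~\cite{LamW24} proved that the left side of \eqref{eq:known}
is the uniform Tur\'an density of $\DD_{3,t+1}$ when $t\ge 47$.
Their upper bound does not apply to $\gamma$, since a hypergraph with large codegrees can have independent sets of linear size.

Our main result determines the first order term in \eqref{eq:known} and the magnitude of the second one.

\begin{restatable}[Codegree Tur\'an density of stars]{theorem}{thmmain}
\label{thm:main}
If $r\in\{3,4\}$ and $t\ge 2$, then
\[1-\frac{3}{t}+\frac{2}{t^2}\;\le\;\gamma(\DD_{r,t+1})\;\le\;1-\frac{3}{t}+\frac{1000}{t^2}.\]
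\end{restatable}

Our second result shows that, unlike the Tur\'an density, the codegree Tur\'an density depends on $r$ already in the first order term.

\begin{restatable}{theorem}{thmall}
\label{thm:all}
Fix $r\ge 3$ and let $s=2\lceil r/2\rceil$. As $t$ tends to infinity,
\[1-\frac{2s-4+o(1)}{t}\;\le\;\gamma(\DD_{r,t+1})\;\le\;1-\frac{s-1-o(1)}{t}.\]
\end{restatable}

One may expect from Theorem~\ref{thm:main} that the lower bound in \eqref{eq:known} is exact for large $t$. This is false.

\begin{theorem}
\label{thm:had}
If $t\ge 42$ and there is a Hadamard matrix of order $t-2$, then
$\gamma(\DD_{3,t+1})\ge 1-3/t+5/t^2$.
\end{theorem}

In particular, the codegree Tur\'an density exceeds the uniform Tur\'an density for infinitely many stars.
We do not determine the coefficient of $t^{-2}$ in Theorem~\ref{thm:main}, and
the bounds on $1-\gamma$ in Theorem~\ref{thm:all} differ by a factor of less than two.
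All three theorems remain true when $K_{t+1}$ is replaced by any graph with chromatic number $t+1$.
Indeed, all links in our constructions are $t$-colorable, and blowing up a hypergraph does not change $\gamma$~\cite{MubZ07}.

Our strategy has parallels with the solution of the uniform Tetrahedron Problem
by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} (another solution was given by Buci\'c~\cite{Buc26}).
They pass to palettes using a theorem of Lamaison~\cite{Lam24} and classify small tuples of colors.
They then dispose of unwanted patterns indirectly:
a minimum degree condition extends the pattern to a dense configuration, and every such configuration contains the forbidden hypergraph.
We use hypergraph limits in place of palettes.
Our dense configurations are random and grow with $t$, so Tur\'an's Theorem replaces the computer search.
The unwanted pattern can occur in our setting, and the conclusion is that its occurrences do not help to avoid a daisy.
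In Section~\ref{sec:final}, we also use inclusion--exclusion over the three vertices of a triple, as Lamaison and Wu~\cite{LamW24} do for palettes.

\section{Palettes}
\label{sec:palette}

In a palette construction, small sets of vertices receive independent random labels, and
the labels inside an $r$-set decide whether it is an edge.
We present three constructions of this kind; in the last one, the distribution of a label depends on the vertices.
They share the following property.
If we fix an $(r-1)$-set $U$ and the labels of its subsets, then the events that $U\cup\{z\}$ is an edge, $z\notin U$, are independent.
Suppose that the average probability of these events is always at least $p-o(1)$.
By Hoeffding's inequality and the union bound over $U$,
the minimum codegree is then at least $(p-o(1))n$ with high probability, where $n$ is the number of vertices.

The link of a vertex in a $\DD_{r+1,t+1}$-free $(r+1)$-graph is a $\DD_{r,t+1}$-free $r$-graph,
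and its minimum codegree is not smaller. Hence,
\begin{equation}
\gamma(\DD_{r+1,t+1})\le\gamma(\DD_{r,t+1}).
\label{eq:mono}
\end{equation}

\begin{lemma}
\label{lm:four}
It holds that $\gamma(\DD_{4,t+1})\ge (t-1)(t-2)/t^2$ for every $t\ge 2$.
\end{lemma}

\begin{proof}
Give each pair $ab$ of vertices a uniformly random label $\lambda(ab)\in\ZZ_t$.
A set $\{a,b,c,d\}$ is an edge if the three sums
\[\lambda(ab)+\lambda(cd),\qquad\lambda(ac)+\lambda(bd),\qquad\lambda(ad)+\lambda(bc)\]
are distinct.
The map $c\mapsto\lambda(ac)-\lambda(bc)$ is a proper $t$-coloring of the link of $\{a,b\}$.
Given the labels inside $\{a,b,c\}$, the three sums are independent and uniform,
so they are distinct with probability $(t-1)(t-2)/t^2$.
\end{proof}

\begin{lemma}
\label{lm:cyclic}
If $r\ge 4$ is even and $q=\lfloor t/(r-2)\rfloor\ge 2$, then $\gamma(\DD_{r,t+1})\ge 1-2/q$.
\end{lemma}

\begin{proof}
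Let $h=r/2$. Order the vertices cyclically and give each $h$-set $T$ a uniformly random label $\lambda(T)\in\ZZ_q$.
For distinct vertices $y_1,\ldots,y_r$, consider the alternating sum
\[\partial(y_1,\ldots,y_r)=\sum_{e\in\{0,1\}^h}(-1)^{e_1+\cdots+e_h}\,\lambda\big(\{y_{2-e_1},y_{4-e_2},\ldots,y_{r-e_h}\}\big).\]
An $r$-set is an edge if $\partial$ is nonzero on each of its $r$ listings that follow the cyclic order.
Rotating a listing by two positions does not change $\partial$, so these are just two conditions.
Given the labels inside any $r-1$ of the vertices, each of them fails with probability $1/q$.

It remains to color the link of an $(r-2)$-set $X$ with $(r-2)q\le t$ colors.
The set $X$ cuts the cycle into $r-2$ arcs.
For an arc $J$, list $X$ as $x_1,\ldots,x_{r-2}$ in the cyclic order starting after $J$.
A vertex $a\in J$ gets the color $(J,c(a))$, where
\[c(a)=\sum_{e\in\{0,1\}^{h-1}}(-1)^{e_1+\cdots+e_{h-1}}\,\lambda\big(\{x_{2-e_1},\ldots,x_{r-2-e_{h-1}},a\}\big).\]
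If $a$ precedes $b$ in $J$, then $\partial(x_1,\ldots,x_{r-2},a,b)=c(b)-c(a)$.
So, the coloring is proper.
\end{proof}

The last construction combines a design with the random tournament construction of Erd\H os and Hajnal~\cite{ErdH72}.

\begin{proof}[Proof of Theorem~\ref{thm:had}]
Write $t=4m+2$, where $m\ge 10$, and let $v=4m-1$.
Normalize the Hadamard matrix, delete its first row and column, and record the negative entries of each row.
This gives sets $B_1,\ldots,B_v\subseteq\{1,\ldots,v\}$ of size $2m$ such that
any two of them share $m$ elements and each element lies in $2m$ of them.

Split the vertices into equal parts $V_1,\ldots,V_v$ and orient every pair at random.
A pair inside a part gets the label $0$, and
a pair between $V_i$ and $V_j$ gets a uniformly random label from $B_i\cap B_j$.
A triple \emph{fails} at its vertex $x$ if its two arcs at $x$ have the same label and either both leave $x$ or both enter $x$.
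The edges are the triples that fail at no vertex.
The link of each vertex is properly colored by the label and the direction of the arc, which gives $2(2m+1)=t$ colors.
No triple fails at all three vertices, since a tournament on three vertices has a vertex of in-degree one.

Let $x\in V_i$ and $y\in V_j$ with $i\ne j$, and condition on the orientation and the label $c$ of $xy$.
For a vertex $z\in V_\ell$, we compute the probabilities that $xyz$ fails and sum them over $\ell$.
Failing at $x$ has probability $1/(2m)$ for each of the $2m-1$ indices $\ell\ne i$ with $c\in B_\ell$, and it is impossible otherwise.
Failing at $y$ is symmetric.
Failing at $z$ requires $\ell\ne i,j$ and has probability $|B_i\cap B_j\cap B_\ell|/(2m^2)$;
these values sum to $(2m-2)/(2m)$.
Failing at two given vertices forces the label $c$ and a specific orientation on both $xz$ and $yz$;
this has probability $1/(4m^2)$ for $2m-2$ indices $\ell$, and it is impossible otherwise.
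So, the expected proportion of vertices $z$ such that $xyz$ is not an edge tends to
\begin{equation}
\frac{1}{v}\left(\frac{6m-4}{2m}-\frac{3(2m-2)}{4m^2}\right)=\frac{12m^2-14m+6}{4m^2(4m-1)}.
\label{eq:had}
\end{equation}
If $x$ and $y$ lie in the same part, the proportion tends to
\[\frac{1}{v}\left(\frac{3}{4}+\frac{v-1}{2m}\right)=\frac{11m^2-4m}{4m^2(4m-1)},\]
which is at most \eqref{eq:had} because $m\ge 10$.
Finally, \eqref{eq:had} is at most $\frac{3}{t}-\frac{5}{t^2}=\frac{12m+1}{4(2m+1)^2}$,
as this inequality simplifies to $10m+6\le 19m^2$.
\end{proof}

\section{Proof overview}
\label{sec:overview}

We now outline the proofs of the upper bounds. Let $\rho=1-\gamma(\DD_{r,t+1})$.
A sequence of extremal $r$-graphs has a limit, which can be viewed as a palette with labels on all sets of fewer than $r$ vertices.
Consider a random $r$-set $S$ and a pair $ab$ in it.
We say that $ab$ is \emph{blocked} if the labels that do not involve both $a$ and $b$ already prevent $S$ from being an edge.
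When links are $t$-colorable, one may think of $a$ and $b$ having the same color in the link of $S\setminus\{a,b\}$.
By Tur\'an's Theorem, each of the $\binom r2$ pairs is blocked with probability at least $1/t$.
So, $\rho$ can be small only if many pairs tend to be blocked at the same time.
This is what happens in the hypergraph of bases, where a single linear dependence blocks every pair.

The pattern that we want to exclude consists of two blocked pairs $ab$ and $zb$ sharing a vertex.
Suppose that it is frequent.
Then $ab$ often stays blocked when we resample the labels involving both $z$ and $b$.
In the link of $S\setminus\{a,b\}$, the vertex $a$ is thus blocked with a large part of the twins of $b$,
by which we mean the vertices that agree with $b$ on all labels not involving $z$.
On the other hand, the codegree condition applies to sets containing two twins, and it implies that twins are rarely blocked with each other.

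We use this to build a dense configuration in the link.
We sample many vertices but few classes of twins, and we delete each vertex that is blocked with a large part of a sampled class.
Few vertices are deleted, and essentially all blocked pairs responsible for the pattern disappear with them.
The configuration has no $K_{t+1}$, so the other blocked pairs must have density almost $1/t$ on their own.
Hence, each pair is an isolated edge in the graph of blocked pairs with probability at least $(1-o(1))/t$.
As there are at most $\lfloor r/2\rfloor$ isolated edges, we get
\[\rho\ge\frac{\binom r2}{\lfloor r/2\rfloor}\cdot\frac{1-o(1)}{t}.\]
This argument is presented in Section~\ref{sec:excl}.
In Section~\ref{sec:final}, we replace deleting vertices with lowering their weights, which reduces the error to $O(t^{-2})$ when $r=3$.

\section{Preliminaries}
\label{sec:prelim}

Let $S=\{1,\ldots,r\}$, and let $\xi_A$, $\emptyset\ne A\subsetneq S$, be independent uniform random variables on $[0,1]$.
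An \emph{$r$-graphon} is a measurable function $W$ of these variables, with values in $[0,1]$, that is invariant under permutations of $S$.
To define the density $d(F,W)$ of an $r$-graph $F$,
assign independent uniform variables to all nonempty sets of fewer than $r$ vertices of $F$,
evaluate $W$ on each edge, and take the expectation of the product.
For an $r$-graph $G$, let $d(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ sends every edge to an edge.
We use the following theorem of Elek and Szegedy~\cite{EleS12}, in the form given by Zhao~\cite{Zha15}.

\begin{theorem}
\label{thm:limit}
Every sequence of $r$-graphs has a subsequence $(G_n)$ and an $r$-graphon $W$ such that
$d(F,G_n)$ converges to $d(F,W)$ for every $r$-graph $F$.
\end{theorem}

Fix an $r$-graphon $W$ and distinct $a,b\in S$, and let $X=S\setminus\{a,b\}$.
The variables $\xi_A$ with $\{a,b\}\not\subseteq A$ form three vectors
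\[\sigma=(\xi_A)_{\emptyset\ne A\subseteq X},\qquad u=(\xi_{A\cup\{a\}})_{A\subseteq X},\qquad v=(\xi_{A\cup\{b\}})_{A\subseteq X}.\]
Both $u$ and $v$ are points of the cube $\Omega$ whose coordinates are indexed by the subsets of $X$.
Let $L_\sigma(u,v)$ be the integral of $W$ over the remaining variables.
Set $R_\sigma(u,v)=1$ if $L_\sigma(u,v)=0$, and $R_\sigma(u,v)=0$ otherwise; this function is symmetric in $u$ and $v$.
The pair $ab$ is \emph{blocked} if $R_\sigma(u,v)=1$, and we denote this event by $C_{ab}$.
The event $C_{ab}$ belongs to the sigma-algebra $\FF_{ab}$ generated by the variables $\xi_A$ with $\{a,b\}\not\subseteq A$, and
$W=0$ almost surely on $C_{ab}$.

\begin{lemma}
\label{lm:limit}
Let $r\ge 3$, $t\ge 2$ and $\rho=1-\gamma(\DD_{r,t+1})$.
There is an $r$-graphon $W$ with the following properties.
\begin{itemize}
\item[(i)] For every $z\in S$, the conditional probability that some pair is blocked, given all $\xi_A$ with $z\notin A$,
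is almost surely at most $\rho$.
\item[(ii)] For almost every $\sigma$, every bounded measurable function $w:\Omega\to[0,\infty)$ satisfies
\[\iint R_\sigma(u,v)w(u)w(v)\dd u\dd v\ge\frac1t\left(\int w\right)^2.\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:limit} to $\DD_{r,t+1}$-free $r$-graphs with growing orders whose minimum codegrees, divided by their orders, tend to $1-\rho$.

Let $F_j$ consist of $j$ edges sharing $r-1$ vertices.
Then $d(F_j,G_n)$ is the $j$-th moment of the normalized codegree of a random $(r-1)$-tuple of vertices of $G_n$.
Likewise, $d(F_j,W)$ is the $j$-th moment of $Z=\EE[W\mid\xi_A:z\notin A]$.
For variables with values in $[0,1]$, convergence of moments implies convergence in distribution.
So, $Z\ge 1-\rho$ almost surely.
This yields (i), since $W\le 1$ and $W$ vanishes when a pair is blocked.

A variable indexed by a set containing two leaves of a daisy is used by a single edge. Hence,
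\[0=d(\DD_{r,t+1},W)=\EE\prod_{1\le i<j\le t+1}L_\sigma(u_i,u_j),\]
where $\sigma,u_1,\ldots,u_{t+1}$ are independent and uniform.
So, for almost every $\sigma$, almost every $(t+1)$-tuple of points of $\Omega$ contains a pair with $R_\sigma=1$.
Fix such $\sigma$ and a function $w$ with $\int w>0$, and sample $n$ independent points with density $w/\int w$.
The pairs with $R_\sigma=0$ almost surely form a $K_{t+1}$-free graph, which has at most $(1-1/t)n^2/2$ edges by Tur\'an's Theorem.
Taking the expectation and letting $n$ tend to infinity gives (ii).
\end{proof}

Property (ii) is a form of the Motzkin--Straus inequality~\cite{MotS65}.
For the rest of the paper, $\rho$ and $W$ are as in Lemma~\ref{lm:limit}.
We record two consequences of (i). The choice $z=b$ gives
\begin{equation}
\int R_\sigma(u,v)\dd v\le\rho\qquad\mbox{for almost all $\sigma$ and $u$.}
\label{eq:degree}
\end{equation}
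The second one expresses that twins are rarely blocked.

\begin{lemma}
\label{lm:twins}
Let $z\in X$, and let $(u,v)$ be a random pair of points of $\Omega$ that is independent of $\sigma$.
Suppose that the coordinates of $u$ and $v$ indexed by sets avoiding $z$ have a joint density, and that
conditionally on them, the other coordinates are independent and uniform.
Then $\EE R_\sigma(u,v)\le\rho$.
\end{lemma}

\begin{proof}
Integrate $R_\sigma(u,v)$ over those coordinates of $\sigma$, $u$ and $v$ that are indexed by sets containing $z$.
By (i), the result is at most $\rho$ for almost all values of the other coordinates.
As these coordinates have a joint density, the exceptional values have probability zero.
\end{proof}

\section{Excluded patterns}
\label{sec:excl}

Throughout this section, let $k=r-2$ and $\varepsilon=t^{-1/(3k)}$. The constants hidden in $O(\cdot)$ depend on $r$ only.

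For $z\in X$, let $D^z_\sigma(u,v)$ be the integral of $R_\sigma(u,v)$ over the coordinates of $v$ indexed by sets containing $z$.
It depends on $v$ only through the other coordinates. In terms of the variables $\xi_A$,
\[D^z_\sigma(u,v)=\PP(C_{ab}\mid\FF_{zb})\qquad\mbox{and}\qquad D^z_\sigma(v,u)=\PP(C_{ab}\mid\FF_{za}).\]
We say that the pair $ab$ is \emph{thin} if both these values are at most $2\varepsilon$ for every $z\in X$.

\subsection{Simple reduction}

We first observe that a thin blocked pair rarely meets another blocked pair.

\begin{lemma}
\label{lm:thin}
The probability that $ab$ is thin, blocked, and shares a vertex with another blocked pair is at most $4k\varepsilon\rho$.
\end{lemma}

\begin{proof}
Let $z\in X$ and write $D=\PP(C_{ab}\mid\FF_{zb})$.
The events $C_{zb}$ and $\{D\le 2\varepsilon\}$ both belong to $\FF_{zb}$. Hence,
\[\PP\big(C_{ab}\cap C_{zb}\cap\{D\le 2\varepsilon\}\big)=\EE\big[D\,\one_{\{D\le 2\varepsilon\}}\one_{C_{zb}}\big]\le 2\varepsilon\,\PP(C_{zb})\le 2\varepsilon\rho.\]
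The same bound holds for the pair $za$. The lemma follows by summing over these $2k$ pairs.
\end{proof}

\subsection{Main reduction}

The next lemma says that the pairs that are not thin contribute almost nothing to keeping a link $K_{t+1}$-free.
Each $z\in X$ has its own notion of twins, and we handle all of them at once by arranging the sample in a grid.

\begin{lemma}
\label{lm:grid}
If $\rho\le r/t$, then $ab$ is thin and blocked with probability at least $(1-O(\varepsilon))/t$.
\end{lemma}

\begin{proof}
Set $m=\lceil t^{1/k}\rceil$ and $g=\lceil 1/\varepsilon\rceil$, and note that $m^k\ge t$ and $m^{k-1}=O(t\varepsilon^3)$.
Let $N$ be a power of two and split $[0,1]$ into $N$ equal intervals.
A \emph{box} is a subset of $\Omega$ that is a product of such intervals, and $[u]$ denotes the box containing $u$.
For a box $B$, let $D^z_\sigma(u,B)$ be the average of $D^z_\sigma(u,v)$ over $v\in B$.

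A \emph{grid} is generated as follows.
For every $A\subseteq X$ and every $i\in\{1,\ldots,m\}^A$, choose one of the $N$ intervals uniformly and independently, and call it $I_{A,i}$.
The grid consists of the $m^k$ boxes
\[B_j=\prod_{A\subseteq X}I_{A,j|_A},\qquad j\in\{1,\ldots,m\}^X.\]
Each of them is a uniformly random box.
Take $g$ independent grids, independent of $\sigma$. We distinguish their $gm^k$ boxes by their indices, even if they coincide as sets.
From each box, delete every point $u$ such that $D^z_\sigma(u,B')>\varepsilon$ for some $z\in X$ and some box $B'$ of a different grid.
Choose one of the $gm^k$ boxes uniformly and a uniform point in it, and let $w$ be the density of this point restricted to the event that it is not deleted.

We first estimate the deleted mass.
The chosen point $u$ is uniform in $\Omega$ and independent of the other grids.
If $B'$ is a box of another grid, then the expectation of $D^z_\sigma(u,B')$ is at most $\rho$ by \eqref{eq:degree}.
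The value $D^z_\sigma(u,B_j)$ does not depend on the entry $j_z$, so each grid imposes at most $km^{k-1}$ conditions on $u$.
By Markov's inequality,
\[\EE\int w\ge 1-\frac{gkm^{k-1}\rho}{\varepsilon}=1-O(\varepsilon).\]
Lemma~\ref{lm:limit}(ii) and Jensen's inequality now give
\begin{equation}
\EE\iint R_\sigma(u,v)w(u)w(v)\dd u\dd v\ge\frac{1-O(\varepsilon)}{t}.
\label{eq:grid}
\end{equation}

The left side of \eqref{eq:grid} is the probability of the following event:
when two boxes are chosen independently and uniform points $u$ and $v$ are chosen in them,
neither point is deleted and $R_\sigma(u,v)=1$.
We distinguish three cases.
\begin{itemize}
\item The same box is chosen twice. This has probability $1/(gm^k)\le\varepsilon/t$.
\item The boxes are $B_j$ and $B_{j'}$ from the same grid and $j\ne j'$. This has probability at most $1/g$.
Choose $z$ with $j_z\ne j'_z$.
The sides of the two boxes indexed by sets containing $z$ are independent of each other and of the remaining sides.
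So, Lemma~\ref{lm:twins} applies, and this case contributes at most $\rho/g\le r\varepsilon/t$.
\item The boxes are from different grids. Then $u$ and $v$ are independent and uniform in $\Omega$.
If neither is deleted, then $D^z_\sigma(u,[v])\le\varepsilon$ and $D^z_\sigma(v,[u])\le\varepsilon$ for every $z\in X$.
\end{itemize}
Thus, for independent uniform $\sigma$, $u$ and $v$,
\[\PP\Big(R_\sigma(u,v)=1,\ D^z_\sigma(u,[v])\le\varepsilon\mbox{ and }D^z_\sigma(v,[u])\le\varepsilon\mbox{ for all }z\in X\Big)\ge\frac{1-O(\varepsilon)}{t},\]
where the error term does not depend on $N$.
As $N$ tends to infinity, $D^z_\sigma(u,[v])$ converges to $D^z_\sigma(u,v)$ in $L^1$ by the Martingale Convergence Theorem.
So, the probability that the displayed event holds while $ab$ is not thin tends to zero.
\end{proof}

\subsection{Summary}

The two reductions combine to the following bound.

\begin{lemma}
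\label{lm:matching}
It holds that $\rho\ge\big(2\lceil r/2\rceil-1-O(\varepsilon)\big)/t$.
\end{lemma}

\begin{proof}
Since $2\lceil r/2\rceil-1\le r$, we may assume that $\rho\le r/t$.
Call a blocked pair \emph{isolated} if it meets no other blocked pair.
By Lemmas~\ref{lm:thin} and~\ref{lm:grid}, each pair is isolated with probability at least $(1-O(\varepsilon))/t$.
There are never more than $\lfloor r/2\rfloor$ isolated pairs, and
by Lemma~\ref{lm:limit}(i), there is none with probability at least $1-\rho$. Hence,
\[\left\lfloor\frac r2\right\rfloor\rho\ge\binom r2\frac{1-O(\varepsilon)}{t}.\]
It remains to note that $\binom r2/\lfloor r/2\rfloor=2\lceil r/2\rceil-1$.
\end{proof}

\section{Final estimate}
\label{sec:final}

In this section, $r=3$ and $S=\{a,b,z\}$.
A point $u\in\Omega$ has two coordinates $u_0$ and $u_1$, which correspond to $\xi_a$ and $\xi_{az}$.
Set
\[\theta_\sigma(u,v)=\min\{1,2D^z_\sigma(u,v)\},\]
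and note that this function depends on $v$ only through $v_0$.
For independent uniform $\sigma$, $u$ and $v$, define
\[P=\EE\big[R_\sigma(u,v)(1-\theta_\sigma(u,v))(1-\theta_\sigma(v,u))\big]\qquad\mbox{and}\qquad Q=\EE\big[\theta_\sigma(u,v)^2\big].\]
We bound $P+Q/8$ from both sides. The next two lemmas refine Lemmas~\ref{lm:thin} and~\ref{lm:grid}, respectively.

\begin{lemma}
\label{lm:upper}
It holds that $P+Q/8\le\rho/3$.
\end{lemma}

\begin{proof}
The following definitions apply to every ordering $a,b,z$ of $S$.
Let $D_{ab}=\PP(C_{ab}\mid\FF_{zb})$ and $\theta_{ab}=\min\{1,2D_{ab}\}$.
Let $\tau_{ab}=1/2$ if $\max\{\theta_{ab},\theta_{ba}\}=1$ and $\tau_{ab}=1$ otherwise.
Set $T_{ab}=\tau_{ab}\one_{C_{ab}}$. Then $T_{ab}=T_{ba}$, and this variable does not depend on $\xi_{ab}$.
Finally, let $Y_{ab}$ be the integral of $T_{ab}$ over $\xi_{bz}$.
If $\theta_{ab}<1$, then $Y_{ab}\le D_{ab}=\theta_{ab}/2$.
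If $\theta_{ab}=1$, then $\tau_{ab}=1/2$ for all values of $\xi_{bz}$.
So, $Y_{ab}\le\theta_{ab}/2$ in both cases.

Given $\xi_a$, $\xi_b$, $\xi_z$ and $\xi_{az}$, the variable $T_{ab}$ depends only on $\xi_{bz}$, and $T_{zb}$ depends only on $\xi_{ab}$.
By the Cauchy--Schwarz inequality and symmetry,
\[\EE[T_{ab}T_{zb}]=\EE[Y_{ab}Y_{zb}]\le\EE[Y_{ab}^2]=\EE[T_{ab}Y_{ab}]\le\frac14\,\EE\big[T_{ab}(\theta_{ab}+\theta_{ba})\big].\]
The variable $1-(1-T_{ab})(1-T_{az})(1-T_{bz})$ is at most one, and it vanishes when no pair is blocked.
So, its expectation is at most $\rho$.
Expanding it and dropping the nonnegative cubic term yields
\begin{equation}
\frac\rho3\ge\EE[T_{ab}]-\EE[T_{ab}T_{zb}]\ge\EE\left[\one_{C_{ab}}\,\tau_{ab}\left(1-\frac{\theta_{ab}+\theta_{ba}}{4}\right)\right].
\label{eq:incl}
\end{equation}
Write $y=\theta_{ab}+\theta_{ba}$. We claim that
\begin{equation}
\tau_{ab}\left(1-\frac y4\right)\ge(1-\theta_{ab})(1-\theta_{ba})+\frac y8.
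\label{eq:point}
\end{equation}
If $\tau_{ab}=1$, this holds since the product on the right is at most $1-y/2$.
If $\tau_{ab}=1/2$, it holds since the product is zero and $y\le 2$.
In addition, $\EE[\one_{C_{ab}}y]=2\,\EE[D_{ab}\theta_{ab}]\ge Q$.
The lemma now follows from \eqref{eq:incl} and \eqref{eq:point}.
\end{proof}

\begin{lemma}
\label{lm:lower}
Let $t\ge 500$, $m=\lfloor t/50\rfloor$ and $\kappa=(1-6/t)^{-2}$. If $\rho\le 3/t$, then
\[\frac1t\le\kappa\left(P+\frac Q8\right)+\frac{5\rho}{4m}.\]
\end{lemma}

\begin{proof}
Note that $\kappa\le 1+13/t\le 1.026$, and so $2m\kappa\rho\le 1/8$.
We omit the index $\sigma$ of $R$, $\theta$ and the functions derived from them. Let
\[p(u)=\int\theta(u,v)\dd v\qquad\mbox{and}\qquad q(u)=\int\theta(u,v)^2\dd v.\]
By \eqref{eq:degree}, $q(u)\le p(u)\le 2\rho\le 6/t$ almost everywhere.

Let $N$ be a power of two and split $[0,1]$ into $N$ equal intervals.
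For such an interval $I$, let $\theta(u,I)$ be the average of $\theta(u,v)$ over $v_0\in I$, and set
\[h(u,I)=\frac{1-\theta(u,I)}{1-p(u)}.\]
If $I$ is chosen uniformly, then $\EE_I\,h(u,I)=1$.
The covariance of $\theta(u,I)$ and $\theta(v,I)$ is at most $(q(u)+q(v))/2$, and so
\[0\le\EE_I\big[h(u,I)h(v,I)\big]\le 1+\frac\kappa2\big(q(u)+q(v)\big).\]
Since $m\kappa(q(u)+q(v))/2\le 1/8$ and $e^x\le 1+2x$ on $[0,1]$, it follows for every $0\le\ell\le m$ that
\begin{equation}
\Big(\EE_I\big[h(u,I)h(v,I)\big]\Big)^\ell\le 1+m\kappa\big(q(u)+q(v)\big)\le\frac54.
\label{eq:power}
\end{equation}

Choose intervals $I_1,\ldots,I_m$ uniformly and independently, and define
\[w_i(u)=N\,\one_{\{u_0\in I_i\}}\prod_{j\ne i}h(u,I_j)\qquad\mbox{and}\qquad w=\frac1m\sum_{i=1}^m w_i.\]
Then $\EE\int w=1$. By Lemma~\ref{lm:limit}(ii) and Jensen's inequality,
\begin{equation}
\frac1t\le\frac1{m^2}\sum_{i,j=1}^m\EE\iint R(u,v)w_i(u)w_j(v)\dd u\dd v.
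\label{eq:expand}
\end{equation}

Consider a term with $i=j$.
Averaging over the intervals other than $I_i$ contributes a factor of at most $5/4$ by \eqref{eq:power}.
What remains is the expectation of $R(u,v)$ when $u_0$ and $v_0$ are uniform in the same random interval and $u_1$ and $v_1$ are independent and uniform.
By Lemma~\ref{lm:twins}, the term is at most $5\rho/4$.

Next, consider a term with $i\ne j$, and write $I_u$ for the interval containing $u_0$.
Averaging over $I_i$ and $I_j$ makes $u$ and $v$ independent and uniform, with $I_i=I_u$ and $I_j=I_v$.
Averaging over the other $m-2$ intervals is estimated by \eqref{eq:power}.
So, the term is at most
\[\kappa\,\EE\Big[R(u,v)\big(1-\theta(u,I_v)\big)\big(1-\theta(v,I_u)\big)\big(1+m\kappa(q(u)+q(v))\big)\Big].\]
Let $P_N$ be defined as $P$ with $\theta(u,I_v)$ and $\theta(v,I_u)$ in place of $\theta(u,v)$ and $\theta(v,u)$.
By \eqref{eq:degree}, $\EE[R(u,v)q(u)]\le\rho Q$.
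Hence, the term is at most $\kappa(P_N+2m\kappa\rho Q)\le\kappa(P_N+Q/8)$.

We conclude from \eqref{eq:expand} that $1/t\le\kappa(P_N+Q/8)+5\rho/(4m)$.
As $N$ tends to infinity, $\theta(u,I_v)$ converges to $\theta(u,v)$ in $L^1$, and so $P_N$ converges to $P$.
\end{proof}

\section{Main results}
\label{sec:main}

We now put the bounds together.

\thmmain*

\begin{proof}
By \eqref{eq:mono}, it suffices to prove the lower bound for $r=4$ and the upper bound for $r=3$.
The former is Lemma~\ref{lm:four}.
For the latter, we must show that $\rho\ge 3/t-1000/t^2$.
This follows from $\rho\ge 1/t$ when $t\le 500$, and it is trivial when $\rho>3/t$.
In the remaining case, Lemmas~\ref{lm:upper} and~\ref{lm:lower} give
\[\frac1t\le\frac\rho3\left(\kappa+\frac{15}{4m}\right)\le\frac\rho3\left(1+\frac{220}{t}\right),\]
where we used that $\kappa\le 1+13/t$ and $m\ge t/55$.
Hence, $\rho\ge 3/t-660/t^2$.
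\end{proof}

\thmall*

\begin{proof}
The upper bound is Lemma~\ref{lm:matching}.
Since $s$ is even and $s\ge r$, Lemma~\ref{lm:cyclic} and \eqref{eq:mono} yield
\[\gamma(\DD_{r,t+1})\ge\gamma(\DD_{s,t+1})\ge 1-\frac{2}{\lfloor t/(s-2)\rfloor}=1-\frac{2s-4+o(1)}{t}.\qedhere\]
\end{proof}

Theorem~\ref{thm:all} requires $t$ to be large in terms of $r$.
It does not decide whether $\gamma(\DD_{r,t+1})$ tends to zero when $t$ is fixed and $r$ grows,
which is the codegree version of the conjecture from~\cite{BolLM11}.

\end{document}
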